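\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\es}[2]{[#1{\leftarrow}#2]}
\newcommand{\sub}[2]{\{#1{\leftarrow}#2\}}
\newcommand{\plug}[1]{\langle #1\rangle}
\newcommand{\hole}{\plug{\cdot}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\lin}{\multimap}
\newcommand{\eps}{\varepsilon}
\newcommand{\mul}{\mathsf{m}}
\newcommand{\expo}{\mathsf{e}}
\newcommand{\opn}{\mathsf{o}}
\newcommand{\ext}{\mathsf{x}}
\newcommand{\vsc}{\mathsf{vsc}}
\newcommand{\ih}{\textit{i.h.}}

\begin{document}
\title{Additive Costs and\\ Strong Call-by-Value Normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Accattoli, Guerrieri, and Leberle proved that three properties of a term of the
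value substitution calculus coincide: having a normal form, reaching one by the
external strategy, and having a shrinking multi type judgment. This paper gives
a simpler proof of their theorem.

We attach one number to a term, the least size of its shrinking derivations, and
show that a rigid term is typed like a variable, up to an additive constant. As
a consequence the number is additive along external contexts and on normal
forms, and the theorem follows.

The same computation gives the exact bounds from type derivations. One further
lemma gives the bounds from types and from composable types.
\end{abstract}

\section{Introduction}
This paper revisits two results of Accattoli, Guerrieri, and Leberle \cite{AGL21}
on strong call-by-value (CbV) evaluation, where terms may be open and reduction
may enter abstractions. The first, their main theorem, characterizes
normalization. The second measures it.

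\subsection{Normalization for Strong Call-by-Value}
The setting is Accattoli and Paolini's \emph{value substitution calculus} (VSC)
\cite{AP12}, typed with Ehrhard's CbV multi types \cite{Ehr12}. The counterpart
of leftmost evaluation is the \emph{external strategy}, which provides a
reasonable time cost model \cite{ACS21}. Theorem~VII.1 of \cite{AGL21} says that
this strategy finds a normal form whenever one exists, and that this happens
exactly for the terms having a \emph{shrinking} judgment, that is, one in which
the empty multi type has no positive occurrence.

\paragraph*{The Known Proofs}
Restricting the polarity of the empty type is a classical device \cite{Kri93}.
The proof in \cite{AGL21} follows its quantitative presentation by Accattoli,
Graham-Lengrand, and Kesner \cite{AGK18}. Once types are known to be invariant
under reduction, the technique needs three more arguments:
\begin{enumerate}
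\item a \emph{spreading lemma}, which transfers a polarity condition from the
context of a rigid term (roughly, a term with a variable in head position) to
its type;
\item a second \emph{subject reduction}, which rebuilds a derivation along an
external context, under a hypothesis that depends on the shape of the subterm;
\item a \emph{typability lemma} for normal forms, by mutual induction on their
grammar.
\end{enumerate}
Exact bounds take two more: a second subject expansion, and an estimate for the
derivations of normal forms. The simplest published proof that we know of is in
the authors' later paper \cite{AGL23}. It keeps the technique and, to be more
accessible, omits the exact bounds.

\paragraph*{Contributions for Normalization}
We replace these five arguments with one identity. Let the \emph{cost} $c(t)$ be
the least size of a shrinking derivation for $t$, or $\infty$ if there is none.
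The identity says that, in the contexts allowed by shrinking judgments, a rigid
term $r$ can only receive the types of a variable, and that all these types have
the \emph{same} least price $c(r)$. Hence the cost of $r\,t$, or of an explicit
substitution of $r$ in $t$, is $1+c(r)+c(t)$. Also, $c(\lambda x.t)=1+c(t)$.

External contexts and normal forms are both built from just these three
constructions. So an external step lowers the cost by exactly one, and the cost
of a normal form is its size. The theorem is an immediate consequence. No
derivation is rebuilt along an external context, and no grammar of normal forms
is needed.

\paragraph*{Borrowed Ideas}
Measuring evaluation by least derivations is de Carvalho's idea \cite{dC18}.
Deducing that a strategy normalizes from the invariance of types is done in
\cite{dCPT11,MPV18,AGL21}. Computing with minima and sums is familiar from
weighted relational models \cite{LMMP13}, and extracting a decreasing number from
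a denotation goes back to Gandy \cite{Gan80} and de Vrijer \cite{dV87} for simple
types. Our identity is a common strengthening of the spreading lemma and of the
typability of inert terms in \cite{AGL21}. The contribution is this strengthening
and its use through additivity. The preliminary facts of
Sections~\ref{s:vsc} and~\ref{s:types} are essentially those of \cite{AGL21},
reproved here.

\subsection{Semantic Bounds}
Following de Carvalho, \cite{AGL21} extracts bounds from derivations (kind~1),
from types (kind~2), and from the types of two terms applied to each other
(kind~3). The last kind rests on a \emph{dissection} lemma, which builds a
derivation and a type substitution together while keeping ground types fresh.
Accattoli \cite{Acc24} later clarified this step, for call-by-name, by means of
auxiliary \emph{dry} derivations.

\paragraph*{Contributions for the Bounds}
Bounds of kind~1 are a by-product of the normalization proof. For kinds~2 and~3
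we keep the induction scheme of \cite{AGL21}, but we fix a single type
substitution in advance. This removes the freshness conditions, and one short
lemma serves for both kinds. The main theorem does not depend on this part.

\paragraph*{Proofs}
The Appendix contains all the proofs. They use no result from the literature.

\section{The Calculus and Its External Strategy}
\label{s:vsc}
The definitions are those of \cite{AGL21}. Terms are taken up to renaming of
bound variables. The \emph{explicit substitution} (ES) $t\es xu$ binds $x$ in
$t$, and $t\sub xu$ is capture-avoiding substitution.
\[
\begin{array}{rrcl}
\textsc{Terms} & t,u,s &::=& x \mid v \mid tu \mid t\es xu\\
\textsc{Values} & v &::=& \lambda x.t\\
\textsc{Substitution contexts} & L &::=& \hole \mid L\es xt\\
\textsc{Open contexts} & O &::=& \hole \mid Ot \mid tO \mid O\es xt \mid t\es xO
\end{array}
\]
Terms $L\plug v$ are called \emph{answers}. There is a multiplicative and an
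exponential root rule, in which moving $L$ captures no variable:
\[
L\plug{\lambda x.t}\,u \mapsto_\mul L\plug{t\es xu},
\qquad\qquad
t\es x{L\plug v} \mapsto_\expo L\plug{t\sub xv}.
\]
Closing both rules under all contexts gives $\to_\vsc$, and \emph{normal} means
$\vsc$-normal. For $a\in\{\mul,\expo\}$, closing $\mapsto_a$ under open contexts
gives $\to_{\opn a}$. The union of these two relations is $\to_\opn$.

\paragraph*{The External Strategy}
The strategy is defined by three more grammars.
\[
\begin{array}{rrcl}
\textsc{Rigid terms} & r,r' &::=& x \mid rt \mid r\es x{r'}\\
\textsc{External contexts} & X &::=&
  \hole \mid \lambda x.X \mid t\es xR \mid X\es xr \mid R\\
\textsc{Rigid contexts} & R &::=& rX \mid Rt \mid R\es xr \mid r\es xR
\end{array}
\]
We set $X\plug s\to_{\ext a}X\plug{s'}$ when $s\to_{\opn a}s'$, and $\to_\ext$ is
the union of $\to_{\ext\mul}$ and $\to_{\ext\expo}$. Comparing the first and the
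last grammar shows that $R\plug s$ is rigid for every $s$. For an evaluation $d$,
we write $|d|$ for its length and $|d|_\mul$ for its number of multiplicative
steps.

\begin{lemma}[Normal forms]\label{l:shape}\hfill
\begin{enumerate}
\item \emph{Shape}: an $\opn$-normal term is rigid or an answer. If it has the
form $us$ or $s\es xu$, then $u$ is rigid.
\item \emph{Fullness}: the $\ext$-normal terms are the normal terms.
\end{enumerate}
\end{lemma}

\section{Weighted Multi Types}
\label{s:types}
Fix a non-empty set of ground types $G$. Its size is irrelevant until
Section~\ref{s:bounds}.
\[
\textsc{Linear types}\quad A ::= G \mid M\lin N
\qquad\qquad
\textsc{Multi types}\quad M,N ::= [A_1,\dots,A_n]\quad(n\ge0)
\]
Multi types are finite multisets, with sum $\uplus$. A \emph{type context}
$\Gamma$ maps variables to multi types, all but finitely many of them empty.
Contexts are summed pointwise, and the notation $\Gamma,x{:}M$ presupposes that
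$\Gamma(x)$ is empty.

\paragraph*{Weights}
The typing rules are those of \cite{AGL21}, decorated with a counter that does not
affect typability. The counter depends on a parameter $\eps\in\{0,1\}$. In rule
$\mathsf{many}$, the term $w$ is a variable or an abstraction, and $I$ is finite,
possibly empty.
\begin{gather*}
\frac{}{x{:}[A]\vdash^0 x:A}\;\mathsf{ax}
\qquad
\frac{\Gamma,x{:}M\vdash^k t:N}{\Gamma\vdash^{k+1}\lambda x.t:M\lin N}\;\lambda
\qquad
\frac{(\Gamma_i\vdash^{k_i}w:A_i)_{i\in I}}
     {\biguplus_i\Gamma_i\vdash^{\sum_i k_i}w:[A_i]_{i\in I}}\;\mathsf{many}
\\[6pt]
\frac{\Gamma\vdash^h t:[M\lin N]\qquad\Delta\vdash^k u:M}
     {\Gamma\uplus\Delta\vdash^{h+k+1}tu:N}\;@
\qquad
\frac{\Gamma,x{:}M\vdash^h t:N\qquad\Delta\vdash^k u:M}
     {\Gamma\uplus\Delta\vdash^{h+k+\eps}t\es xu:N}\;\mathsf{es}
\end{gather*}
From now on, writing a judgment asserts that it is derivable. We call $k$ its
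\emph{weight}, and omit it when it does not matter. The rules give a non-empty
$\Gamma(x)$ only to variables that are free in the typed term.

The \emph{size} $|t|_\eps$ counts $1$ for each abstraction and application in $t$,
and $\eps$ for each ES. We also put $\omega_\mul:=2-\eps$ and
$\omega_\expo:=\eps$. The main theorem uses only $\eps=1$, for which
$\omega_\mul=\omega_\expo=1$. For $\eps=0$, weights and sizes are the
\emph{multiplicative size} of derivations and the \emph{strong size} of terms
of \cite{AGL21}.

\paragraph*{Invariance}
As usual with multi types, substitution amounts to grafting a derivation for $v$
on each axiom for $x$. We state this as an equivalence, so that it serves for
both reduction and expansion.

\begin{lemma}[Substitution]\label{l:subst}
Let $x$ not be free in $v$, and let $T$ be a linear or multi type. Then
$\Gamma\vdash^k t\sub xv:T$ if and only if there are judgments
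\[
\Delta,x{:}[A_i]_{i\in I}\vdash^h t:T
\qquad\text{and}\qquad
(\Sigma_i\vdash^{k_i}v:A_i)_{i\in I}
\]
with $\Gamma=\Delta\uplus\biguplus_i\Sigma_i$ and $k=h+\sum_i k_i$.
\end{lemma}

\begin{proposition}[Invariance]\label{p:inv}
For all $\Gamma$, $M$, and $k\in\mathbb Z$:
\begin{enumerate}
\item \emph{Open steps}: if $t\to_{\opn a}t'$, then
$\Gamma\vdash^{k+\omega_a}t:M$ if and only if $\Gamma\vdash^k t':M$.
\item \emph{All steps}: if $t\to_\vsc t'$, then $\Gamma\vdash t:M$ if and only if
$\Gamma\vdash t':M$.
\end{enumerate}
\end{proposition}

\section{The Cost of Shrinking Types}
\label{s:cost}
\emph{Left} and \emph{right} types are defined together.\footnote{In the figure
of \cite{AGL21} that defines them, the target of a right arrow is printed as a
linear type. We read it as a multi type, as the grammar of types and the proofs
there require.}
\begin{itemize}
\item Ground types are both left and right.
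\item $M\lin N$ is left when $M$ is right and $N$ is left. It is right when $M$ is
left and $N$ is right.
\item A multi type is left when all its elements are left. It is right when it is
non-empty and all its elements are right.
\end{itemize}
A context is left when all its multi types are. Thus a sum of contexts is left
exactly when its summands are. A judgment $\Gamma\vdash t:M$, or a derivation of
it, is \emph{shrinking} when $\Gamma$ is left and $M$ is right. Replacing
``non-empty'' by ``a singleton'' in the definition gives the \emph{unitary}
versions of all these notions.

\begin{definition}[Cost]
With values in $\mathbb N\cup\{\infty\}$ and $\min\emptyset=\infty$, let
\[
c(t,M):=\min\{k\mid\Gamma\vdash^k t:M\text{ for some left }\Gamma\},
\qquad\qquad
c(t):=\min_{M\text{ right}}c(t,M).
\]
Let also $\ell(M):=0$ if $M$ is left, and $\ell(M):=\infty$ otherwise.
\end{definition}

So $c(t)$ is finite exactly when $t$ has a shrinking judgment. We write $c_\eps$
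when the parameter has to be shown. For a variable, $c(x,M)=\ell(M)$. The next
lemma, which is the core of the paper, says that a rigid term differs from a
variable only by a constant, possibly infinite.

\begin{lemma}[Rigid terms are shifted variables]\label{l:rigid}
Let $r$ be rigid and let $t$ be any term.
\begin{enumerate}
\item \emph{Shift}: $c(r,M)=c(r)+\ell(M)$ for every $M$.
\item \emph{Additivity}: $c(x)=0$, and
\[
c(\lambda x.t)=1+c(t),\qquad
c(rt)=1+c(r)+c(t),\qquad
c(t\es xr)=\eps+c(r)+c(t).
\]
\end{enumerate}
\end{lemma}

These equations cover every constructor above the hole of an external context,
and every constructor of a normal form.

\begin{proposition}[What the cost counts]\label{p:count}\hfill
\begin{enumerate}
\item \emph{Steps}: if $t\to_{\ext a}t'$ then $c(t)=\omega_a+c(t')$.
\item \emph{Normal forms}: if $t$ is normal then $c(t)=|t|_\eps$.
\end{enumerate}
\end{proposition}

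\paragraph*{Example}
Let $\Omega:=(\lambda x.xx)(\lambda x.xx)$. It reduces to itself in two open
steps, so $c_1(\Omega)=2+c_1(\Omega)$, that is, $c_1(\Omega)=\infty$. By
additivity, $y(\lambda z.\Omega)$ has infinite cost as well. On the other hand,
$(\lambda x.y)(\lambda z.\Omega)$ reaches $y$ in two open steps and has cost $2$.
So additivity does need the rigidity hypothesis.

\section{Normalization and Adequacy}
\label{s:main}
Let $\vec x=(x_1,\dots,x_n)$ be distinct variables that include the free
variables of $t$. The shrinking part of the relational semantics of $t$ is
\[
\sem t^{\mathsf s}_{\vec x}:=\{((N_1,\dots,N_n),M)\mid
x_1{:}N_1,\dots,x_n{:}N_n\vdash t:M,\ \text{all $N_i$ left, $M$ right}\}.
\]
We can now state the main theorem, which is \cite[Thm.~VII.1]{AGL21}.

\begin{theorem}[Characterizations of normalization]\label{t:main}
For every term $t$, and $\vec x$ as above, these conditions are equivalent:
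\begin{enumerate}
\item $t\to_\vsc^*u$ for some normal $u$;
\item $t\to_\ext^*u$ for some $\ext$-normal $u$;
\item $\sem t^{\mathsf s}_{\vec x}\neq\emptyset$.
\end{enumerate}
When they hold, every external evaluation of $t$ is finite.
\end{theorem}

In \cite{AGL21}, the last sentence is a consequence of the diamond property of
$\to_\ext$. Here it holds because every external step lowers the cost.

\paragraph*{Bounds of Kind 1}
Summing Proposition~\ref{p:count} along an evaluation gives the quantitative
statement. Together with Theorem~\ref{t:main}, it contains the shrinking
correctness and completeness theorems of \cite{AGL21}.

\begin{theorem}[Bounds from derivations]\label{t:kind1}
Let $d\colon t\to_\ext^*u$ with $u$ normal.
\begin{enumerate}
\item \emph{Least derivations}: $c_0(t)=2|d|_\mul+|u|_0$ and $c_1(t)=|d|+|u|_1$.
\item \emph{Unitary derivations}: $t$ has a unitary shrinking derivation, and for
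$\eps=0$ every such derivation has weight $2|d|_\mul+|u|_0$.
\end{enumerate}
\end{theorem}

\section{Bounds of Kind 2 and 3, with One Substitution}
\label{s:bounds}
In this section $\eps=0$ and the set of ground types is countably infinite. The
\emph{size} $|T|$ of a type is its number of arrows, and
$|\Gamma|:=\sum_x|\Gamma(x)|$.

\paragraph*{Type Substitutions}
A \emph{type substitution} $\sigma$ maps ground types to linear types, and acts
homomorphically on types and contexts. It sends derivations to derivations of the
same weight, and $|T|\le|\sigma T|$. If $\sigma T$ is (unitary) left or right then
so is $T$, because ground types have both polarities, while $\sigma$ preserves
arrows and the cardinality of multi types.

In \cite{AGL21} a substitution moves only finitely many ground types. This makes
no difference, as only finitely many occur in a judgment. Moreover, sending all
ground types to one $G$ preserves sizes and polarities. So the bounds below that
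do not mention substitutions also hold with a single ground type.

\paragraph*{Lifts}
There are countably many linear types, so we can fix a substitution $\pi$ that
maps the ground types \emph{onto} the linear types. A \emph{lift} of
$\Gamma\vdash^k t:M$ is a judgment $\Gamma'\vdash^k t:M'$ with $\pi\Gamma'=\Gamma$
and $\pi M'=M$. Since all lifts refer to the same $\pi$, there are no
substitutions to merge when lifts are combined.

\begin{lemma}[Lifting]\label{l:lift}
Let $t$ be normal and $\Gamma\vdash^k t:M$.
\begin{enumerate}
\item \emph{Rigid}: if $t$ is rigid, then for every $M'$ with $\pi M'=M$ there is
a lift $\Gamma'\vdash^k t:M'$ with $|\Gamma'|-|M'|=k$.
\item \emph{General}: there is a lift $\Gamma'\vdash^k t:M'$ with
$|\Gamma'|+|M'|=k$. In particular, $k\le|\Gamma|+|M|$.
\end{enumerate}
\end{lemma}

\begin{theorem}[Bounds from types]\label{t:kind2}
Let $t$ be normal. Every shrinking judgment $\Gamma\vdash t:M$ satisfies
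$|t|_0\le|\Gamma|+|M|$, and some unitary shrinking judgment gives equality.
\end{theorem}

\paragraph*{Composable Pairs}
For closed $t$ and $u$, let $\sem t:=\{M\mid{}\vdash t:M\}$ and
\[
U(t,u):=\{([M\lin N],M)\in\sem t\times\sem u\mid N\text{ right}\}.
\]

\begin{theorem}[Bounds from composable types]\label{t:kind3}
Let $t$ and $u$ be closed. Then $tu$ has a normal form if and only if
$U(t,u)\neq\emptyset$. If $t$, $u$, and $s$ are normal and
$d\colon tu\to_\ext^*s$, then
\[
2|d|_\mul+|s|_0=\min\{\,|P|+|Q|+1\mid P\in\sem t,\ Q\in\sem u,\
(\sigma P,\sigma Q)\in U(t,u)\text{ for some }\sigma\,\}.
\]
\end{theorem}

This is the exact bound of kind~3 of \cite{AGL21}.\footnote{The memberships
$P\in\sem t$ and $Q\in\sem u$ are left implicit there. They are needed, and they
hold for the types built in that proof. Also, $P$ is written there as a single
arrow, which is automatic: $\sigma P$ is a singleton, and $t$ is an answer because
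every rigid term has a free variable.} Taking the identity for $\sigma$ gives the
\emph{lax} bound of that paper. The fact that the minimum is attained gives its
\emph{weak exact} bound.

\appendices

\section{Proofs of Section~\ref{s:vsc}}

\begin{proof}[Proof of Lemma~\ref{l:shape}]
\emph{Shape.} By induction on the term. Variables are rigid and abstractions are
answers. If $us$ or $s\es xu$ is $\opn$-normal, then so are $u$ and $s$, and $u$
is not an answer, since otherwise the term is a redex. By \ih, $u$ is rigid. Hence
$us$ is rigid, and $s\es xu$ is rigid or an answer according to what $s$ is.

\emph{Fullness.} We have ${\to_\opn}\subseteq{\to_\ext}\subseteq{\to_\vsc}$. So it
suffices to prove the following, by induction on $t$: \emph{if $t$ is
$\opn$-normal but not normal, then $t=X\plug s$ where $s$ has an open step, and
$X$ is a rigid context if $t$ is rigid.} As $t$ is not a redex, one of its
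immediate subterms is not normal. By the first point, the cases are:
\begin{itemize}
\item $t=\lambda x.u$, which is not rigid. If $u$ has an open step, take
$\lambda x.\hole$. Otherwise take $\lambda x.X'$, with $X'$ given by the \ih
\item $t=ru$ or $t=u\es xr$, with $r$ rigid and with $r$ and $u$ both
$\opn$-normal. If $r$ is not normal, the \ih\ gives a rigid context $R$ for it,
and we take $Ru$ or $u\es xR$. Otherwise it gives $X'$ for $u$, and we take $rX'$
or $X'\es xr$. All four contexts are external, and $Ru$ and $rX'$ are rigid. If
$u\es xr$ is rigid then so are $u$ and, by \ih, $X'$. The other two contexts are
then rigid as well.\qedhere
\end{itemize}
\end{proof}

\section{Proofs of Section~\ref{s:types}}

\begin{proof}[Proof of Lemma~\ref{l:subst}]
Rename the bound variables of $t$ away from $x$ and from the free variables of
$v$. We use induction on $t$, and for each $t$ we treat linear types before multi
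types.

Suppose that $t$ is a variable and $T$ is linear, so that the judgment for $t$ is
an axiom. If $t=x$, this forces $\Delta$ to be empty, $h=0$, and
$[A_i]_{i\in I}=[T]$. Both sides then say $\Gamma\vdash^k v:T$. If $t\neq x$, it
forces $I=\emptyset$, and both sides say $\Gamma\vdash^k t:T$.

In all other cases $t$ and $t\sub xv$ have the same last rule at type $T$, if they
have any. (For $t=x$, recall that $\mathsf{many}$ accepts both $x$ and $v$.) The
subjects of the premises correspond under $\sub xv$, and the \ih\ applies to them.
\begin{itemize}
\item \emph{Only if.} For each premise, the \ih\ gives a judgment for the
unsubstituted subject and a family of judgments for $v$. Apply the rule to the
former, and take the disjoint union of the families.
\item \emph{If.} The multi type $[A_i]_{i\in I}$ is the sum of the multi types of
$x$ in the premises. Partition $I$ accordingly, use the \ih\ on each premise with
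its part of the family, and apply the rule.
\end{itemize}
In both directions the rule still applies and gives type $T$. Indeed, the premises
keep their types, and so does the variable bound by the rule, if any, since it
occurs in no $\Sigma_i$. The equations for $\Gamma$ and $k$ follow because every
rule sums the contexts and the weights of its premises, apart from removing that
variable and adding a constant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:inv}]
\emph{Open steps.} First consider root steps with $L=\hole$.
\begin{itemize}
\item The terms $(\lambda x.t)u$ and $t\es xu$ are typed from the same premises
$\Gamma,x{:}N\vdash t:M$ and $\Delta\vdash u:N$. The former uses $\lambda$, a unary
$\mathsf{many}$, and $@$, of total weight $2$. The latter uses $\mathsf{es}$, of
weight $\eps$.
\item A derivation for $t\es xv$ consists of the judgments displayed in
Lemma~\ref{l:subst}, followed by $\mathsf{many}$ and $\mathsf{es}$, of total weight
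$\eps$. So that lemma is the required equivalence.
\end{itemize}
The equivalence is preserved by plugging both terms in an open context, because
$@$ and $\mathsf{es}$ have exactly one premise for each immediate subterm and add
its weight.

It remains to allow any $L$ in the root rules. When no variable is captured, the
two terms in each of the pairs
\[
(t\es ys)\,u\ \text{ and }\ (tu)\es ys,
\qquad\qquad
t\es x{u\es ys}\ \text{ and }\ t\es xu\es ys
\]
have the same weighted judgments: they are typed from the same three premises, for
$t$, $u$, and $s$, by the same two rules in opposite orders. By iteration, we may
replace $L\plug{\lambda x.t}u$ with $L\plug{(\lambda x.t)u}$, and
$t\es x{L\plug v}$ with $L\plug{t\es xv}$. Since $L$ is an open context, we are
back to the cases above.

\emph{All steps.} By the first point, the two sides of a root step have the same
multi type judgments once weights are ignored. This is preserved by every context,
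because the multi type judgments of a term are determined by those of its
immediate subterms.
\end{proof}

\section{Proofs of Section~\ref{s:cost}}
\label{a:cost}

\begin{proof}[Proof of Lemma~\ref{l:rigid}]
Call a term $r$ \emph{flat} if there is $b\in\mathbb N\cup\{\infty\}$ such that
$c(r,M)=b+\ell(M)$ for all $M$. Since $[G]$ is both left and right, minimizing
over right $M$ shows that $b=c(r)$. The multi type judgments of a variable are the
$x{:}M\vdash^0x:M$, so variables are flat, of cost $0$.

Let $r$ be flat and let $t$ be any term. A sum of contexts is left exactly when
its summands are, so the two premises of $@$ or $\mathsf{es}$ can be minimized
separately once their shared type $M$ is fixed. For $@$, note that
$\ell([M\lin N])$ is $\ell(N)$ if $M$ is right, and $\infty$ otherwise. Hence
\begin{equation}\label{e:app}
\begin{aligned}
c(rt,N)&=1+\min_M\big(c(r,[M\lin N])+c(t,M)\big)\\
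&=1+c(r)+\ell(N)+\min_{M\text{ right}}c(t,M)
\;=\;1+c(r)+c(t)+\ell(N).
\end{aligned}
\end{equation}
For $\mathsf{es}$, the summand $\ell(M)$ of $c(r,M)$ forces $M$ to be left. Hence
\begin{equation}\label{e:es}
\begin{aligned}
c(t\es xr,N)
&=\eps+\min\{h+c(r,M)\mid\Gamma,x{:}M\vdash^h t:N,\ \Gamma\text{ left}\}\\
&=\eps+c(r)+\min\{h\mid\Gamma,x{:}M\vdash^h t:N,\ \Gamma\text{ and }M\text{ left}\}
\;=\;\eps+c(r)+c(t,N).
\end{aligned}
\end{equation}
So $rt$ is flat, and $t\es xr$ is flat if $t$ is. By induction, all rigid terms are
flat, which is the first point. Minimizing \eqref{e:app} and \eqref{e:es} over
right $N$ gives the equations for $c(rt)$ and $c(t\es xr)$.

Finally, $\Gamma\vdash\lambda x.t:[M\lin N]$ is shrinking exactly when
$\Gamma,x{:}M\vdash t:N$ is. So the shrinking derivations for $\lambda x.t$ are
obtained by taking any $n\ge1$ shrinking derivations for $t$, applying $\lambda$ to
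each, and then applying $\mathsf{many}$. The least weight is reached with $n=1$,
and it is $1+c(t)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:count}]
\emph{Steps.} Let $t=X\plug s$ and $t'=X\plug{s'}$ with $s\to_{\opn a}s'$.
Proposition~\ref{p:inv}.1 gives $c(s)=\omega_a+c(s')$. A rigid context filled with
any term is rigid. So, in both $t$ and $t'$, every constructor above the hole of
$X$ has one of the forms $\lambda x.u$, $ru$, and $u\es xr$ with $r$ rigid. By
additivity, each of them adds the same quantity to both sides of the equation.

\emph{Normal forms.} The subterms of a normal term are normal. By
Lemma~\ref{l:shape}.1, each is a variable or has one of the same three forms. On
them, the equations for $c$ are those that define $|\cdot|_\eps$.
\end{proof}

\section{Proofs of Section~\ref{s:main}}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $\eps=1$. Condition 3 says that $t$ has a shrinking judgment, that is, that
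$c(t)$ is finite.

$1\Rightarrow3$. By Proposition~\ref{p:count}.2, $u$ has a shrinking judgment. By
Proposition~\ref{p:inv}.2, so does $t$.

$3\Rightarrow2$. By Proposition~\ref{p:count}.1, every external evaluation of $t$
has at most $c(t)$ steps. A maximal one ends in an $\ext$-normal term. This also
proves the last sentence of the theorem.

$2\Rightarrow1$. By Lemma~\ref{l:shape}.2 and ${\to_\ext}\subseteq{\to_\vsc}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:kind1}]
\emph{Least derivations.} By Proposition~\ref{p:count}, $c_\eps(t)$ is $|u|_\eps$
plus $\omega_a$ for each step of kind $a$ in $d$.

\emph{Unitary derivations.} We repeat the computation, keeping all the weights and
not only the least one. Let $C(t,M)$ be the set of those $k$ such that
$\Gamma\vdash^k t:M$ for some unitary left $\Gamma$. Let $C(t)$ be the union of the
$C(t,M)$ for $M$ unitary right. In Appendix~\ref{a:cost}, read $c$ as $C$, left
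and right as unitary left and unitary right, $\min$ as union, $+$ as the
elementwise sum of sets, a number $n$ as $\{n\}$, and $\infty$ as $\emptyset$.

The treatment of flat terms used four facts: $+$ distributes over $\min$; a sum of
contexts is left exactly when its summands are; $[M\lin N]$ is left exactly when
$M$ is right and $N$ is left; and $[G]$ is both left and right. All four remain
true. For abstractions, $n=1$ is now forced, so $C(\lambda x.t)=\{1\}+C(t)$.
Proposition~\ref{p:inv}.1 shifts all weights, so $C(s)=\{\omega_a\}+C(s')$ for an
open step. Thus Proposition~\ref{p:count} holds for $C$, with the same proof. For
$\eps=0$ it gives $C(t)=\{2|d|_\mul+|u|_0\}$.
\end{proof}

\section{Proofs of Section~\ref{s:bounds}}

\begin{proof}[Proof of Lemma~\ref{l:lift}]
We prove both points by induction on $t$. For rigid $t$, Point~2 follows from
Point~1: by the choice of $\pi$ we can take $M'$ made of ground types, so that
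$|M'|=0$. By Lemma~\ref{l:shape}.1, the cases are:
\begin{itemize}
\item \emph{Variable}, $t=x$. Then $k=0$, and we take $\Gamma'=x{:}M'$.

\item \emph{Application}, $t=ru$, with premises $\Gamma_1\vdash^{k_1}r:[N\lin M]$
and $\Gamma_2\vdash^{k_2}u:N$. Lift the second by Point~2, which gives a type $N'$.
Then lift the first by Point~1, at type $[N'\lin M']$. We get
\[
|\Gamma_2'|+|N'|=k_2,\qquad |\Gamma_1'|-|N'|-|M'|=k_1+1.
\]
Apply $@$ and add the two equations.

\item \emph{Explicit substitution}, $t=u\es xr$, with premises
$\Gamma_1,x{:}N\vdash^{k_1}u:M$ and $\Gamma_2\vdash^{k_2}r:N$. Lift the first by
the point being proved (if $t$ is rigid then so is $u$), which gives a type $N'$
for $x$. Then lift the second by Point~1, at type $N'$. We get
\[
|\Gamma_1'|+|N'|\mp|M'|=k_1,\qquad |\Gamma_2'|-|N'|=k_2,
\]
where $\mp$ is $-$ for Point~1 and $+$ for Point~2. Apply $\mathsf{es}$ and add
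the two equations.

\item \emph{Abstraction}, $t=\lambda x.u$, typed from
$(\Gamma_i,x{:}N_i\vdash^{k_i}u:M_i)_{i\in I}$, with $k=\sum_i(k_i+1)$. Lift each
of these judgments by Point~2, so that $|\Gamma_i'|+|N_i'\lin M_i'|=k_i+1$. Apply
$\lambda$ and $\mathsf{many}$, and sum over $i$.
\end{itemize}
The final inequality holds because $\pi$ does not decrease sizes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:kind2}]
If $\Gamma\vdash^k t:M$ is shrinking, then $|t|_0=c(t)\le k\le|\Gamma|+|M|$ by
Proposition~\ref{p:count}.2 and Lemma~\ref{l:lift}.2. By Theorem~\ref{t:kind1}.2,
$t$ has a unitary shrinking judgment of weight $|t|_0$. Its lift from
Lemma~\ref{l:lift}.2 has size $|t|_0$, and it is unitary shrinking because its
image under $\pi$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:kind3}]
Closed terms are typed in the empty context. So $U(t,u)$ consists of the pairs of
types in the premises of the last rule of a shrinking derivation for $tu$. The
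first claim then follows from Theorem~\ref{t:main}. For the second, the left-hand
side is $c(tu)$ by Theorem~\ref{t:kind1}.1.

Suppose that $\vdash^h t:P$, $\vdash^k u:Q$, and $(\sigma P,\sigma Q)\in U(t,u)$.
Applying $\sigma$ and then $@$ gives a shrinking derivation for $tu$ of weight
$h+k+1$. By Lemma~\ref{l:lift}.2, $c(tu)\le h+k+1\le|P|+|Q|+1$.

Conversely, take a shrinking derivation for $tu$ of weight $c(tu)$, and lift the
two premises of its last rule by Lemma~\ref{l:lift}.2. This gives $P\in\sem t$ and
$Q\in\sem u$ with $(\pi P,\pi Q)\in U(t,u)$ and $|P|+|Q|+1=c(tu)$.
\end{proof}

\end{document}
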